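\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\title[A capacity criterion for local ergodicity]{A capacity criterion for local
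ergodicity in the exclusion process on a weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for superexponential local ergodicity of the
symmetric exclusion process on an arbitrary sequence of finite weighted graphs. It comes from
upper and lower bounds, with constants independent of the graph, on the probability that coarse
graining fails. Both bounds involve a single capacity, defined from the Dirichlet energy of one
random walk. The criterion contains J.\,P.~Chen's theorem for strongly recurrent graphs and
answers his question about the remaining ones. The proof uses negative dependence and a
decomposition of the tilted process into a finite-energy drift and a white noise, in place of a
moving particle lemma.

We also treat the boundary-driven process from arbitrary initial configurations. On graphs with
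sub-Gaussian heat kernel bounds, such as Sierpinski carpets of any dimension, local ergodicity
holds after averaging over a set whose codimension is less than the walk dimension, whatever
the rates of the reservoirs at the boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A gas has an enormous number of degrees of freedom, yet its large-scale motion obeys a closed
equation for a few densities. The explanation is local equilibrium: over long times, a
microscopic observable behaves like its equilibrium mean at the density of its surroundings.
A local ergodic theorem, or replacement lemma, makes this precise. For large deviations and for
perturbed dynamics one needs its superexponential form, in which the replacement fails with
probability smaller than any exponential of the volume.

On Euclidean lattices such estimates go back to Guo, Papanicolaou and Varadhan \cite{GPV} and
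to Kipnis, Olla and Varadhan \cite{KOV}; see \cite{KL}. Tanaka extended them to crystal
lattices and to towers of coverings \cite{Tanaka1,Tanaka2}, and Faggionato \cite{Fag} carried out the
replacement needed for zero-range hydrodynamics on percolation clusters. These works rely on a
group action or on a stationary environment.

Chen \cite{Chen} proved a local ergodic theorem with no symmetry assumption, using his moving
particle lemma \cite{ChenMPL}, which rests on the octopus inequality \cite{CLR}. He requires the
time scale $\cT_N$ to be much larger than the mass scale $\cV_N$, and much larger than $\cV_N$
times the resistance diameter of an averaging block. In effect the graph must be strongly
recurrent. Replacement lemmas on the Sierpinski gasket were later proved with the same tool by
Chen and Gon\c calves \cite{CG} and by van Meurs and Tsunoda \cite{vMT}. Chen asked what happens
on transient and weakly recurrent graphs. He also left open the boundary-driven process on the
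Sierpinski carpet.

The goal of this paper is to decide exactly when local ergodicity holds. We allow the observable
to be averaged over a \emph{window}, which may be one point as in \cite{Chen}, the whole graph
as in \cite{KOV}, or anything in between. Our results are the following.
\begin{itemize}
\item On every finite weighted graph, a one-particle capacity controls the probability that the
replacement fails, from above and from below (Theorem~\ref{thm:main}). This gives a necessary
and sufficient condition for local ergodicity at any speed (Corollary~\ref{cor:iff}).
\item For a one-point window the criterion contains the main theorem of \cite{Chen}, and shows
that the hypothesis $\cT_N/\cV_N\to\infty$ there is necessary on every graph. For the full
window no recurrence is needed: local ergodicity holds with heat kernel averages on all graphs
of bounded degree with conductances bounded below (Proposition~\ref{prop:heat}), and with ball
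averages under volume doubling and a Poincar\'e inequality (Theorem~\ref{thm:PI}).
\item The upper bound extends to arbitrary reservoirs and initial configurations, with a
deterministic bias term. The bias vanishes under a geometric condition which does not involve
the reservoir rates (Theorem~\ref{thm:boundary}). This covers the carpet.
\end{itemize}

On $\mathbb Z^d$, the speeds of large deviations for occupation times were found by Landim
\cite{Landim} and by Chang, Landim and Lee \cite{CLL}. See also the concentration bounds of
Redig and V\"ollering \cite{RV}, and Qi's multiscale replacement lemma in dimension two
\cite{Qi}. On general graphs, Hermon, Kozma and Salez \cite{HKS}, improving on Alon and Kozma
\cite{AK}, recently compared the exclusion Dirichlet form with the one whose rates are given by
the heat kernel. That comparison is an averaged moving particle lemma, and suggests another route
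to the stationary case of Proposition~\ref{prop:heat}.

We do not compare many-particle Dirichlet forms, and we need no invariant measure. Instead we
describe the process under an arbitrary law of small relative entropy. Reading entropy as the
energy of a drift is an idea of F\"ollmer \cite{Follmer}, used for transport inequalities in
\cite{DGW,Lehec}. We control the drift by truncation, as Boccardo and Gallou\"et \cite{BG} did for
equations with measure data. The other input is the negative dependence theory of
\cite{BBL,Wagner,PP}.

\section{Setup and main results}\label{sec:main}

Let $G=(V,E)$ be a finite connected graph with conductances $c_{xy}>0$, and put
$c_x=\sum_yc_{xy}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product
and norm of $\ell^2(V)$ with counting measure, $\mu[f]$ for $\int f\,d\mu$, and
$B(x,r)=\{y:d(x,y)<r\}$ for balls in the graph metric. The product Bernoulli measure with
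density (or density profile) $\alpha$ is $\nu_\alpha$. In \S\S\ref{sec:main}--\ref{sec:2block}
and \S\ref{sec:boundary}, the letter $C$ stands for constants which depend only on the integer
$k$ of Definition~\ref{def:scheme}.

\subsection{Random walk on a weighted graph}

Fix reservoir rates $\lambda_\pm:V\to[0,\infty)$. Put $\kappa=\lambda_++\lambda_-$,
$\partial V=\{\kappa>0\}$, and $\bar\rho=\lambda_+/\kappa$ on $\partial V$. The case $\kappa=0$
is called \emph{conservative}. Define
\begin{gather*}
\Delta f(x)=\sum_yc_{xy}[f(y)-f(x)]-\kappa(x)f(x),\\
\cE(f)=\sum_{xy\in E}c_{xy}[f(x)-f(y)]^2,\qquad
\cE^\kappa(f)=-\langle f,\Delta f\rangle=\cE(f)+\sum_x\kappa(x)f(x)^2 .
\end{gather*}
The kernel $p_t(x,y)$ of $P_t=e^{t\Delta}$ is symmetric and substochastic. It describes the walk
$X$ which jumps from $x$ to $y$ at rate $c_{xy}$, and from $a\in\partial V$ to an absorbing
state $a^\dagger$ at rate $\kappa(a)$. Expectation for the walk started at $a$ is $\mathbf E^a$.
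\emph{Configurations and density profiles are given the value $\bar\rho(a)$ at $a^\dagger$.
Other functions on $V$ are given the value $0$ there.} For $f:V\to\mathbb R$ we have
\begin{gather}
\cE^\kappa(P_tf)\le\frac{\|f\|^2}{2t},\qquad
2\int_0^t\cE^\kappa(P_uf)\,du=\|f\|^2-\|P_tf\|^2,\label{eq:heat}\\
\sum_{a\in V}\mathbf E^a\big[(f(X_t)-f(a))^2\big]\le2\langle f,f-P_tf\rangle
\le2t\,\cE^\kappa(f),\label{eq:displ}
\end{gather}
by the spectral theorem, which also shows that $p_t(a,a)$ is nonincreasing in $t$.

\subsection{Exclusion process on a weighted graph}

We build the process $(\eta_t)$ on $\{0,1\}^V$ from independent Poisson clocks. An edge $xy$
carries a clock of rate $c_{xy}$, which exchanges $\eta(x)$ and $\eta(y)$. A vertex
$a\in\partial V$ carries clocks of rates $\lambda_+(a)$ and $\lambda_-(a)$, which set $\eta(a)$
to $1$ and to $0$ respectively. Index the clocks by $i$. Let $N^i$ be the counting process of
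clock $i$, let $c_i$ be its rate, and let $d_i(\eta)\in\mathbb R^V$ be the increment it causes.
Then
\begin{equation}\label{eq:clocks}
\sum_ic_id_i(\eta)=\Delta\eta+\lambda_+,\qquad
\sum_ic_i\langle f,d_i(\eta)\rangle^2\le\cE^\kappa(f),\qquad
\|d_i(\eta)\|_{\ell^1}\le2 .
\end{equation}
The semigroup of the process is denoted by $\mathsf S_t$.

Fix a time horizon $T>0$, and let $\PP$ be the joint law of $\eta_0$ and the clocks on $[0,T]$.
We always assume that $\eta_0$ has a product law, which may be a point mass. The density profile
$\rho_t=\mathbb E_\PP[\eta_t]$ solves $\partial_t\rho=\Delta\rho+\lambda_+$. For the conservative
process started from $\nu_\alpha$, $\alpha\in(0,1)$, we write $\PP=\PP_\alpha$.

\begin{definition}\label{def:scheme}
An \emph{averaging scheme of order $k$} consists of a finite nonempty index set $S$, the
\emph{window}, and for each $x\in S$ a nonempty set $A_x\subset V$ and a probability measure
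$\mu_x$ on $V$. We require that $|A_x|\le k$, and that no vertex lie in more than $k$ of the sets
$A_x$. A \emph{local function bundle} for the scheme is a family $\phi=(\phi_x)_{x\in S}$ of
functions $\phi_x:\{0,1\}^V\to[-1,1]$, where $\phi_x$ depends only on the coordinates in $A_x$.
\end{definition}

Typically $S$ is a set of vertices or edges, and $\mu_x$ is uniform on a large block around $x$.
With $\Phi_x(\alpha)=\nu_\alpha[\phi_x]$, the error made in coarse graining is
\[
U(\eta)=\frac1{|S|}\sum_{x\in S}\big(\phi_x(\eta)-\Phi_x(\mu_x[\eta])\big),\qquad
\bar U_T=\frac1T\int_0^TU(\eta_t)\,dt .
\]
Let $\sigma=|S|^{-1}\sum_x\max_y\mu_x(y)$. For blocks of equal size, $\sigma$ is the reciprocal
of that size. We abbreviate $|S|^{-1}\sum_{x\in S}\sum_{a\in A_x}$ to $\sum^*$. By the definition
and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:star}
1\le\ssum1\le k,\qquad\ssum|g(a)|\le k|S|^{-1/2}\|g\| .
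\end{equation}

\subsection{Local ergodicity in the exclusion process}

Define the \emph{oscillation} of $f:V\to\mathbb R$ and the \emph{capacity} of the scheme by
\begin{gather*}
\Osc(f)=\ssum|f(a)-\mu_x[f]|,\\
\Capa_T(\delta)=\inf\big\{T\cE(f)+\|f\|^2:\ f:V\to[-1,1],\ \Osc(f)\ge\delta\big\},
\end{gather*}
with $\inf\emptyset=\infty$. The capacity is positive, is nondecreasing in $\delta$, and does not
depend on the reservoirs. It is the cost of creating, and holding for time $T$, a density profile
which differs from its own block averages. Our main theorem says that there is no essentially
cheaper way to violate local equilibrium.

\begin{theorem}[Two-sided local ergodic estimate]\label{thm:main}
Let $k\ge1$ and $\alpha\in(0,1)$. There are constants $C=C(k)$ and $C'=C'(k,\alpha)$ such that
the following holds for every finite connected weighted graph, every averaging scheme of order
$k$, every $T>0$ and every $\delta\in(0,1)$.
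\begin{enumerate}
\item[(a)] If $\sigma\le\delta^2$, then every local function bundle satisfies
\[
\PP_\alpha\big[|\bar U_T|>C\delta\big]\le2\exp\big(-\delta^4\Capa_T(\delta^2)\big).
\]
\item[(b)] Some bundle of the form $\phi_x(\eta)=k^{-1}\sum_{a\in A_x}\pm\eta(a)$ satisfies
\[
\PP_\alpha\big[|\bar U_T|>\delta/C'\big]\ge\exp\big(-C'\delta^{-1}(1+\Capa_T(\delta))\big).
\]
\end{enumerate}
\end{theorem}

By a \emph{scaling family} we mean finite connected weighted graphs $G_N=(V_N,E_N)$, time scales
$\cT_N>0$, speeds $\cV_N\to\infty$, and averaging schemes on $G_N$ of a fixed order $k$. The
schemes depend on $N$ and on a parameter $\epsilon>0$, and we require $\sigma\to0$ as
$N\to\infty$ for each $\epsilon$.

\begin{condition}[C]
For every $\delta>0$,
$\displaystyle\liminf_{\epsilon\downarrow0}\liminf_{N\to\infty}\cV_N^{-1}\Capa_{\cT_N}(\delta)=\infty$.
\end{condition}

Since $(t\wedge1)\Capa_T\le\Capa_{tT}\le(t\vee1)\Capa_T$, Theorem~\ref{thm:main} has the
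following immediate consequence.

\begin{corollary}[Criterion for local ergodicity]\label{cor:iff}
A scaling family satisfies
\begin{equation}\label{eq:LE}
\limsup_{\epsilon\downarrow0}\limsup_{N\to\infty}\sup_\phi\frac1{\cV_N}
\log\PP_\alpha\big[|\bar U_{t\cT_N}|>\delta\big]=-\infty\qquad\text{for all }t,\delta>0
\end{equation}
if and only if it satisfies Condition \textup{(C)}.
\end{corollary}

\begin{remark}[One-point windows]\label{rem:point}
Let $S=\{x\}$, and let $\mu_x$ be uniform on a block $B\supset A_x\ni x$ with $|B|\ge2$. Let $R_B$
be the largest effective resistance in $G$ between two points of $B$. Then
\begin{equation}\label{eq:point}
\frac{\delta^2T}{k^2R_B}\le\Capa_T(\delta)\le Tc_x+1,\qquad0<\delta\le\tfrac12 .
\end{equation}
The first inequality follows from $|f(y)-f(z)|^2\le R_B\cE(f)$ for $y,z\in B$, and the second
from the choice $f=\mathbf 1_{\{x\}}$.

Assumption 2 of \cite{Chen} says that $\cT_N/(\cV_NR_B)\to\infty$ for the balls
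$B=B(x,r_{\epsilon N})$. It implies (C), so Corollary~\ref{cor:iff} contains
\cite[Theorem 1]{Chen}. The conclusion is uniform in $x$ when that assumption and the bounds on
$|\phi_x|$ and $|A_x|$ are uniform, because $x$ may depend on $N$ and $\epsilon$.

Conversely, by Theorem~\ref{thm:main}(b) and \eqref{eq:point}, the conclusion of
\cite[Theorem 1]{Chen} for the single observable $\eta(x)$ at a fixed vertex forces
$\cT_N/\cV_N\to\infty$. Thus Assumption 1 of \cite{Chen} is necessary on every graph. Where it
fails, one must lower the speed or enlarge the window. For instance, if $R_B$ stays bounded, the
one-point estimate holds precisely at the speeds $\cV_N=o(\cT_N)$. Larger windows are treated in
\S\ref{sec:examples}.
\end{remark}

Part (b) of Theorem~\ref{thm:main} is proved in \S\ref{sec:lower}. Part (a) follows from a
one-block and a two-blocks estimate, which we state with reservoirs allowed. The role of the
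microscopic block average is played by $\mathsf S_\tau\phi_x$, where $\tau$ is the time the walk
needs to spread out. Suppose that
\begin{equation}\label{eq:adm}
\sigma\le\delta^2<\frac1{4k},
\end{equation}
and set
\[
\cC=\Capa_T(\delta^2),\qquad
\tau=\inf\Big\{s\ge0:\ssum p_s(a,a)\le2k\delta^2\Big\}\in(0,\infty].
\]

\begin{lemma}\label{lem:spread}
Assume \eqref{eq:adm}. If $0<s\le\tau\wedge T$, then $s\,\cC\le2k|S|T$. In particular
$\cC<\infty$.
\end{lemma}

\begin{proof}
Let $\omega$ consist of independent uniform signs on $\bigcup_xA_x$ and vanish elsewhere. Put
$f=P_s\omega$, so that $|f|\le1$. For $a\in A_x$, the mean of $\omega(a)(f(a)-\mu_x[f])$ is
\[
p_s(a,a)-\sum_y\mu_x(y)p_s(y,a)\ge p_s(a,a)-\max_y\mu_x(y).
\]
Hence the mean of $\Osc(f)$ is at least $2k\delta^2-k\sigma\ge\delta^2$, and some choice of signs
has $\Osc(f)\ge\delta^2$. By \eqref{eq:heat},
$\cC\le(1+T/2s)\|\omega\|^2\le2k|S|T/s$.
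\end{proof}

When $\tau<\infty$, define a seminorm $\Omega$ and the \emph{bias} $\mathsf b$ by
\[
\Omega(g)=\Osc(g)+\ssum\mathbf E^a|g(X_\tau)-g(a)|,\qquad
\mathsf b=\frac1T\int_0^T\Omega(\rho_t)\,dt .
\]
The bias is deterministic, and vanishes for $\PP_\alpha$. A \emph{tilt} is a probability measure
$\QQ$ whose density with respect to $\PP$ is bounded above and bounded away from zero. We write
$H=\EQ[\log(d\QQ/d\PP)]$ for its entropy, and $\bar\phi=|S|^{-1}\sum_x\phi_x$.

\begin{theorem}[One-block estimate]\label{thm:1block}
For every tilt and every $s\in(0,T]$,
\begin{equation}\label{eq:1b}
\Big|\frac1T\int_0^T\EQ\big[\bar\phi(\eta_t)-\mathsf S_s\bar\phi(\eta_t)\big]dt\Big|
\le\frac{2s}T+C\sqrt{\frac{sH}{T|S|}} .
\end{equation}
If $\PP=\PP_\alpha$, then also
\begin{equation}\label{eq:1bstatic}
\big|\EQ[\bar\phi(\eta_t)]-\nu_\alpha[\bar\phi]\big|\le C\sqrt{H/|S|},\qquad0\le t\le T.
\end{equation}
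\end{theorem}

\begin{theorem}[Two-blocks estimate]\label{thm:2block}
Assume \eqref{eq:adm}. If $\tau\le T$, then every tilt satisfies
\begin{equation}\label{eq:2b}
\frac1{T|S|}\int_0^T\sum_{x\in S}\EQ\big|\mathsf S_\tau\phi_x(\eta_t)-\Phi_x(\mu_x[\eta_t])\big|\,dt
\le C\Big(\delta+\mathsf b+\sqrt{\frac H{\delta\cC}}\Big).
\end{equation}
If $\PP=\PP_\alpha$, then for any value of $\tau$,
\begin{equation}\label{eq:2bstatic}
\frac1{T|S|}\int_0^T\sum_{x\in S}\EQ\big|\mu_x[\eta_t]-\alpha\big|\,dt
\le C\Big(\delta+\sqrt{\frac H{\delta\cC}}+\sqrt{\frac H{\delta|S|}}\Big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a), assuming Theorems~\ref{thm:1block} and~\ref{thm:2block}]
Since $|\bar U_T|\le2$, we may assume \eqref{eq:adm}.

Suppose that $|\EQ[\bar U_T]|\le u$ for all tilts with $H\le H_*$. Then
$\PP[|\bar U_T|>u]\le2e^{-H_*}$. Indeed, otherwise one of the two events
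$O=\{\pm\bar U_T>u\}$ has probability greater than $e^{-H_*}$. By convexity, the tilts
$(1-\theta)\PP[\,\cdot\,|O]+\theta\PP$ have entropy at most $H_*$, and $\theta\downarrow0$ gives a
contradiction.

If $\tau\le\delta T$, add \eqref{eq:1b} with $s=\tau$ to \eqref{eq:2b}.
Lemma~\ref{lem:spread} gives $\tau/(T|S|)\le2k/\cC$, so
$|\EQ[\bar U_T]|\le C(\delta+\mathsf b)$ whenever $H\le\delta^3\cC$. Therefore, for all reservoirs
and all product initial laws,
\begin{equation}\label{eq:noneq}
\PP\big[|\bar U_T|>C(\delta+\mathsf b)\big]\le2e^{-\delta^3\cC}
\qquad\text{if \eqref{eq:adm} holds and }\tau\le\delta T .
\end{equation}
For $\PP_\alpha$ we have $\mathsf b=0$, and (a) follows in this case.

If $\tau>\delta T$, Lemma~\ref{lem:spread} with $s=\delta T$ gives $\cC\le2k|S|/\delta$. Thus
$H\le\delta^4\cC$ implies $H\le2k\delta^3|S|$. Each $\Phi_x$ is $2k$-Lipschitz, so
\eqref{eq:1bstatic} and \eqref{eq:2bstatic} give $|\EQ[\bar U_T]|\le C\delta$ for all such tilts.
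\end{proof}

\subsection{Local ergodicity in the boundary-driven exclusion process}

Equip each graph of a scaling family with reservoirs, whose rates may depend on $N$. Let
$h_N:V_N\to[0,1]$ be the stationary density profile, which solves $\Delta h_N+\lambda_+=0$. If
there are no reservoirs, take $h_N=0$. Put
\[
\mathcal D_N=\cE(h_N)+\sum_{a\in\partial V_N}\kappa(a)[h_N(a)-\bar\rho(a)]^2 .
\]
Either of the following conditions makes the bias in \eqref{eq:noneq} negligible. The second
involves the positions of the reservoirs but not their rates.

\begin{condition}[B1]
$\cT_N\mathcal D_N=O(\cV_N)$.
\end{condition}

\begin{condition}[B2]
For every $\theta>0$ there are functions $\chi_N:V_N\to[0,1]$, vanishing on $\partial V_N$, such
that $\cT_N\cE(\chi_N)=O(\cV_N)$ and, for each $\epsilon$,
$\limsup_N\sum^*(1-\chi_N(a))\le\theta$.
\end{condition}

\begin{theorem}[Local ergodicity with reservoirs]\label{thm:boundary}
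Assume that $|V_N|=O(\cV_N)$, that \textup{(C)} holds, and that \textup{(B1)} or \textup{(B2)}
holds. Let $\PP_\eta$ be the law of the process started from $\eta\in\{0,1\}^{V_N}$. Then
\begin{equation}\label{eq:LEb}
\limsup_{\epsilon\downarrow0}\limsup_{N\to\infty}\sup_{\phi,\eta}\frac1{\cV_N}
\log\PP_\eta\big[|\bar U_{t\cT_N}|>\delta\big]=-\infty\qquad\text{for all }t,\delta>0.
\end{equation}
\end{theorem}

The electric flow of $h_N$ at $a\in\partial V_N$ equals $\kappa(a)[h_N(a)-\bar\rho(a)]$, and
$|h_N-\bar\rho|\le1$. Hence the flow and energy bounds in Assumption 3 of \cite{Chen} imply (B1).
By Remark~\ref{rem:point}, Theorem~\ref{thm:boundary} therefore contains the first assertion of
\cite[Theorem 4]{Chen}, without the two-sided bounds on the rates imposed there.

\section{One-block estimate: Proof of Theorem~\ref{thm:1block}}\label{sec:1block}

A law on $\{0,1\}^V$ is \emph{strongly Rayleigh} if its generating polynomial has no zero with all
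coordinates in the open upper half-plane. Product laws are examples. We use the following known
facts.

\begin{proposition}\label{prop:SR}\leavevmode
\begin{enumerate}
\item[(i)] The symmetric exclusion process, with or without reservoirs, preserves the class of
strongly Rayleigh laws \textup{(\cite[Proposition 5.1]{BBL} and \cite{Wagner}; see also
\cite[\S5.2]{PP})}.
\item[(ii)] A strongly Rayleigh law $\nu$ is negatively associated \cite[Theorem 4.9]{BBL}. In
particular $\nu[\prod_{y\in B}\eta(y)]\le\prod_{y\in B}\nu[\eta(y)]$ for all $B\subset V$.
\item[(iii)] A strongly Rayleigh law has the stochastic covering property \cite[\S2]{PP}. In
particular, given two assignments of positive probability to a set of coordinates which differ at
one site, the two conditional laws of the other coordinates can be coupled so as to differ in at
most one site.
\end{enumerate}
\end{proposition}

The next lemma is the martingale argument of Pemantle and Peres \cite{PP}.

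\begin{lemma}\label{lem:conc}
If $\nu$ is strongly Rayleigh, then
$\log\nu[e^{u(\bar\phi-\nu[\bar\phi])}]\le2k^3u^2/|S|$ for all $u\in\mathbb R$.
\end{lemma}

\begin{proof}
The function $\bar\phi$ depends on at most $k|S|$ coordinates, and flipping one changes it by at
most $l=2k/|S|$. Reveal these coordinates one at a time. By Proposition~\ref{prop:SR}(iii), each
increment of the Doob martingale lies, given the past, in an interval of length $2l$. Hoeffding's
lemma gives the bound $k|S|\,u^2l^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1block}]
The entropy inequality $u\EQ[Z]\le H+\log\mathbb E_\PP[e^{uZ}]$ shows that
\begin{equation}\label{eq:entineq}
\log\mathbb E_\PP[e^{uZ}]\le vu^2\ \text{ for all }u\in\mathbb R
\quad\Longrightarrow\quad|\EQ[Z]|\le2\sqrt{vH}.
\end{equation}
Together with Lemma~\ref{lem:conc} for $\nu_\alpha$, this proves \eqref{eq:1bstatic}.

For $r\in[0,s)$ let
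\[
Z_r=\sum_{j\ge0:\ r+(j+1)s\le T}\big[\bar\phi(\eta_{r+(j+1)s})-\mathsf S_s\bar\phi(\eta_{r+js})\big].
\]
Under $\PP$, the law of $\eta_{t+s}$ given the history up to time $t$ is strongly Rayleigh, by the
Markov property and Proposition~\ref{prop:SR}(i). The sum has at most $T/s$ terms. Applying
Lemma~\ref{lem:conc} to each in turn, we may use \eqref{eq:entineq} for $Z_r$ with
$v=2k^3T/(s|S|)$. Finally,
\[
\int_0^T(\bar\phi-\mathsf S_s\bar\phi)(\eta_t)\,dt
=\int_0^sZ_r\,dr+\int_0^s\bar\phi(\eta_t)\,dt-\int_{T-s}^T\mathsf S_s\bar\phi(\eta_t)\,dt .
\]
The $\QQ$-expectation of the right side is at most $2s\sqrt{vH}+2s$ in absolute value. Dividing by
$T$ gives \eqref{eq:1b}.
\end{proof}

\section{Two-blocks estimate: Proof of Theorem~\ref{thm:2block}}\label{sec:2block}

\subsection{Drift and noise under a tilt}

We recall Girsanov's theorem for point processes \cite[Chapter VI]{Bremaud}, \cite{Leonard}. For a
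tilt $\QQ$ there are bounded positive predictable processes $\theta_i$ such that $N^i$ has
$\QQ$-intensity $c_i\theta_i(t)$, and
\begin{equation}\label{eq:girsanov}
H=H_0+H_1,\qquad H_1=\EQ\int_0^T\sum_ic_i\,\psi(\theta_i(t))\,dt,\qquad
\psi(\theta)=\theta\log\theta-\theta+1 .
\end{equation}
Here $H_0$ is the relative entropy of the two laws of $\eta_0$. The same formula holds when $\QQ$
is defined by prescribing its initial law and bounded factors $\theta_i$. Put
\[
\cN(g)=T\cE^\kappa(g)+\|g\|^2 .
\]

\begin{proposition}\label{prop:dec}
Let $\QQ$ be a tilt and $L\ge2$. There is a decomposition $\eta_t=\rho_t+z_t+\xi_t$ such that,
if $f_t=(-L)\vee(z_t\wedge L)$, then for all $t\le T$, $y\in V$ and deterministic
$g:V\to\mathbb R$,
\begin{equation}\label{eq:dec}
\EQ\big[\langle g,\xi_t\rangle^2\big]\le\|g\|^2,\qquad
\EQ|z_t(y)-f_t(y)|\le\frac1L,\qquad
\frac1T\int_0^T\EQ[\cN(f_u)]\,du\le52LH .
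\end{equation}
\end{proposition}

\begin{proof}
\emph{The noise.} Enumerate $V$ as $y_1,y_2,\dots$, and put
\[
\xi_0(y_j)=\eta_0(y_j)-\EQ[\eta_0(y_j)\mid\eta_0(y_1),\dots,\eta_0(y_{j-1})],\qquad
z_0=\eta_0-\rho_0-\xi_0 .
\]
The variables $\xi_0(y_j)$ are orthogonal in $L^2(\QQ)$, with second moments at most $\frac14$.
Since the initial law under $\PP$ is a product, the chain rule for entropy and Pinsker's
inequality give $2\EQ\|z_0\|^2\le H_0$. Define
\[
\xi_t=P_t\xi_0+\sum_i\int_0^t\mathbf 1_{\{\theta_i(u)\le2\}}\,P_{t-u}d_i(\eta_{u-})\,
\big(dN^i_u-c_i\theta_i(u)\,du\big),\qquad z_t=\eta_t-\rho_t-\xi_t .
\]
Distinct clocks never ring together. The isometry for compensated point processes, followed by
\eqref{eq:clocks} and \eqref{eq:heat}, gives
\[
\EQ\big[\langle g,\xi_t\rangle^2\big]\le\tfrac14\|P_tg\|^2+2\int_0^t\cE^\kappa(P_ug)\,du\le\|g\|^2 .
\]
This is the first claim. Since $|\eta_t-\rho_t|\le1$, we have pointwise
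\[
|z_t-f_t|\le\big(|\xi_t|-(L-1)\big)_+\le\frac{\xi_t^2}{4(L-1)},
\]
and the second claim follows from the first with $g=\mathbf 1_{\{y\}}$.

\emph{The drift.} From $d\eta=\sum_id_i\,dN^i$ and the first identity in \eqref{eq:clocks},
\[
dz=\Delta z\,dt+\sum_ic_ib_id_i\,dt+\sum_i\mathbf 1_{\{\theta_i>2\}}d_i\,dN^i,\qquad
b_i=\theta_i\mathbf 1_{\{\theta_i\le2\}}-1 .
\]
We have $\psi(2)>\frac13$. Moreover $\psi(\theta)/(\theta-1)^2$ is decreasing, while $\psi(\theta)$
and $\psi(\theta)/\theta$ increase for $\theta\ge1$. Hence
\begin{equation}\label{eq:psi}
b_i^2\le3\psi(\theta_i),\qquad\theta_i\mathbf 1_{\{\theta_i>2\}}\le6\psi(\theta_i).
\end{equation}
Let $\Theta(r)=\int_0^r(-L)\vee(u\wedge L)\,du$ and $Y_t=\sum_y\Theta(z_t(y))$. Then
$\|f_t\|^2\le2Y_t\le\|z_t\|^2$. Truncation is nondecreasing, is $1$-Lipschitz, and fixes $0$, so
$-\langle f_t,\Delta z_t\rangle\ge\cE^\kappa(f_t)$. Between the jumps of $z$, the Cauchy--Schwarz
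inequality and \eqref{eq:clocks} therefore give
\[
\frac{dY_t}{dt}=\langle f_t,\Delta z_t\rangle+\sum_ic_ib_i\langle f_t,d_i\rangle
\le-\frac12\cE^\kappa(f_t)+\frac12\sum_ic_ib_i^2 .
\]
A jump of $z$ raises $Y$ by at most $2L$, because $\Theta$ is $L$-Lipschitz. By \eqref{eq:psi},
the expected number of jumps of $z$ is at most $6H_1$. Consequently
\[
\EQ[Y_t]+\frac12\EQ\int_0^t\cE^\kappa(f_u)\,du\le\tfrac14H_0+\tfrac32H_1+12LH_1\le13LH .
\]
Thus $\EQ\|f_t\|^2$ and $\EQ\int_0^T\cE^\kappa(f_u)\,du$ are both at most $26LH$, which proves the
third claim.
\end{proof}

\subsection{Averaging out the noise}

Once the dual particles have spread out, the noise has little effect even on a nonlinear
observable.

\begin{lemma}\label{lem:dual}
In the setting of Proposition~\ref{prop:dec}, fix $t\le T$ and put $v=\rho_t+z_t$. For every $s>0$
and $x\in S$,
\begin{multline*}
\EQ\big|\mathsf S_s\phi_x(\eta_t)-\Phi_x(\mu_x[\eta_t])\big|\\
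\le C\|\mu_x\|+C\sum_{a\in A_x}\Big(p_s(a,a)^{1/2}+\EQ|v(a)-\mu_x[v]|
+\EQ\mathbf E^a|v(X_s)-v(a)|\Big).
\end{multline*}
\end{lemma}

\begin{proof}
By M\"obius inversion, $\phi_x$ is a linear combination of the monomials $\prod_{a\in A}\eta(a)$,
$A\subset A_x$, with coefficients of total absolute value at most $3^k$. So we may assume that
$\phi_x$ is such a monomial, and then $\Phi_x(m)=m^{|A|}$.

Merge the two clocks at each $a\in\partial V$ into one clock of rate $\kappa(a)$ with independent
Bernoulli$(\bar\rho(a))$ marks. Trace the sites of $A$ backward through the exchanges, and stop a
line when it meets a reservoir ring. This produces coupled copies $(X^a)_{a\in A}$ of the walk $X$.
Distinct lines are stopped by distinct rings, so their marks are independent. Therefore
$\mathsf S_s\phi_x(\eta)=M(\eta)$, where
\[
M(u)=\mathbf E\prod_{a\in A}u(X^a_s)=\sum_{B\subset V}\pi(B)\prod_{y\in B}u(y)
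\]
for $u:V\to[0,1]$ extended by $\bar\rho$. The coefficients are deterministic and satisfy
$0\le\pi(B)\le\mathbf P[\mathcal A_s=B]$, where $\mathcal A_s$ is the set of positions of the
surviving lines.

The set $\mathcal A_s$ is an exclusion process started from $A$, with creation rate $0$ and
annihilation rate $\kappa$. Its one-site marginal is $q(y)=\sum_{a\in A}p_s(a,y)$. By
Proposition~\ref{prop:SR}(i) and (ii),
\begin{equation}\label{eq:pi}
\pi(B)\le\prod_{y\in B}q(y),\qquad\sum_{B\ni y}\pi(B)\le q(y).
\end{equation}

Let $m=\mu_x[\eta_t]$. Integrating the gradient of $M$ along the segment from $m\mathbf 1_V$ to
$\eta_t$ gives
\[
M(\eta_t)-M(m\mathbf 1_V)=\sum_{D\subset V}w_D\sum_{y\notin D}\pi(D\cup\{y\})\,(\eta_t(y)-m),
\]
where $w_D=\int_0^1\prod_{y\in D}(m+r(\eta_t(y)-m))\,dr\in[0,1]$. Write
$\eta_t-m=\xi_t+(v-m)$. By \eqref{eq:dec} and \eqref{eq:pi}, the contribution of $\xi_t$ has
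$L^1(\QQ)$ norm at most
\[
\sum_D\Big(\sum_{y\notin D}\pi(D\cup\{y\})^2\Big)^{1/2}
\le\|q\|\sum_D\prod_{y\in D}q(y)\le e^k\|q\|\le e^k\sum_{a\in A}p_{2s}(a,a)^{1/2}.
\]
The contribution of $v-m$ is at most $\sum_yq(y)|v(y)-m|$ in absolute value. Since $v=\bar\rho$ at
the absorbing states, we also have
\[
|M(m\mathbf 1_V)-m^{|A|}|\le\sum_{a\in A}\mathbf E^a\big[|v(X_s)-m|;\,X_s\notin V\big].
\]
The last two bounds add up to $\sum_{a\in A}\mathbf E^a|v(X_s)-m|$. To finish, use
$m=\mu_x[v]+\mu_x[\xi_t]$, the bound $\EQ|\mu_x[\xi_t]|\le\|\mu_x\|$, and
$p_{2s}(a,a)\le p_s(a,a)$.
\end{proof}

\subsection{Controlling the drift by the capacity}

\begin{lemma}\label{lem:Omega}
Assume \eqref{eq:adm}, and let $g:V\to[-L,L]$ with $L>0$. Then
\begin{equation}\label{eq:osc}
\Osc(g)\le\delta^2L+\sqrt{(T\cE(g)+\|g\|^2)/\cC}.
\end{equation}
If $\tau\le T$ and $g$ is extended by zero, then $\Omega(g)\le\delta^2L+C\sqrt{\cN(g)/\cC}$.
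\end{lemma}

\begin{proof}
If $\Osc(g)>\delta^2L$, then $\delta^2g/\Osc(g)$ is a competitor in the definition of $\cC$.
This proves \eqref{eq:osc}. By \eqref{eq:star}, \eqref{eq:displ} and Lemma~\ref{lem:spread},
\begin{equation}\label{eq:walkpart}
\ssum\mathbf E^a|g(X_\tau)-g(a)|\le k\sqrt{2\tau\cE^\kappa(g)/|S|}\le C\sqrt{T\cE^\kappa(g)/\cC},
\end{equation}
which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2block}]
Apply Proposition~\ref{prop:dec} with $L=1/\delta$. By the Cauchy--Schwarz inequality,
$|S|^{-1}\sum_x\|\mu_x\|\le\sqrt\sigma\le\delta$, and, when $\tau$ is finite,
$\sum^*p_\tau(a,a)^{1/2}\le\sqrt2\,k\delta$. Lemma~\ref{lem:dual} with $s=\tau$ thus bounds the
left side of \eqref{eq:2b} by
\[
C\delta+\frac CT\int_0^T\Big(\Omega(\rho_t)+\EQ[\Omega(z_t-f_t)]+\EQ[\Omega(f_t)]\Big)dt .
\]
By \eqref{eq:dec}, $\EQ[\Omega(z_t-f_t)]\le4k\delta$. By Lemma~\ref{lem:Omega}, Jensen's inequality
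and \eqref{eq:dec}, the time average of $\EQ[\Omega(f_t)]$ is at most
$\delta+C\sqrt{H/(\delta\cC)}$. This proves \eqref{eq:2b}.

Under $\PP_\alpha$ we have $\eta_t-\alpha=\xi_t+(z_t-f_t)+f_t$. The first two terms contribute at
most $2\delta$ to \eqref{eq:2bstatic}. For the third, \eqref{eq:star} gives
\[
\frac1{|S|}\sum_x|\mu_x[f_t]|\le\Osc(f_t)+k|S|^{-1/2}\|f_t\|,
\]
and we conclude by \eqref{eq:osc} and \eqref{eq:dec}.
\end{proof}

\section{Lower bound: Proof of Theorem~\ref{thm:main}(b)}\label{sec:lower}

We hold a density profile in place by an external field, as is usual for large deviation lower
bounds \cite{KOV}. In this section constants may also depend on $\alpha$.

We may assume $\Capa_T(\delta)<\infty$. Take $f:V\to[-1,1]$ with $\Osc(f)\ge\delta$, and put
$\gamma=\alpha+\alpha_*f$, where $\alpha_*=\alpha(1-\alpha)/2$. Let $\QQ$ be the law of the process
started from $\nu_\gamma$ in which the rate of the clock at $xy$ is multiplied by
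\[
\theta_{xy}(\eta)=\sqrt{\nu_\gamma(\eta^{xy})/\nu_\gamma(\eta)} .
\]
Here $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged. This process is reversible with
respect to $\nu_\gamma$. Since $\alpha/2\le\gamma\le(1+\alpha)/2$, we have
$|\log\theta_{xy}|\le C|f(x)-f(y)|$, hence $\psi(\theta_{xy})\le C[f(x)-f(y)]^2$. Likewise
$H_0\le C\|f\|^2$. By \eqref{eq:girsanov},
\[
H\le C\big(T\cE(f)+\|f\|^2\big).
\]

In $\phi_x=k^{-1}\sum_{a\in A_x}\pm\eta(a)$, give $\eta(a)$ the sign of $f(a)-\mu_x[f]$. By
stationarity,
\[
\EQ[\bar U_T]=\alpha_*\Osc(f)/k\ge2\delta',\qquad\text{where }\delta'=\alpha_*\delta/(2k).
\]
As $\bar U_T\le2$, the event $O=\{\bar U_T>\delta'\}$ has $\QQ[O]\ge\delta'/2$. The entropy
inequality $\QQ[O]\log(1/\PP_\alpha[O])\le H+\log2$ now gives
\[
\log(1/\PP_\alpha[O])\le C\delta^{-1}\big(1+T\cE(f)+\|f\|^2\big).
\]
Choose for $f$ a minimizer in the definition of $\Capa_T(\delta)$, which exists by compactness.
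\qed

\section{Local ergodicity with reservoirs: Proof of Theorem~\ref{thm:boundary}}\label{sec:boundary}

Fix $t>0$ and $\delta$ with $\delta^2<1/(4k)$, and put $T=t\cT_N$. We drop the subscript $N$ from
$h$, $\chi$ and $\mathcal D$. We write $o(1)$ for quantities which vanish as $N\to\infty$ and then
$\epsilon\downarrow0$, uniformly in the initial configuration $\eta$. Condition (C) says that
$\cV_N/\cC=o(1)$, and \eqref{eq:adm} holds for large $N$.

If $\tau>\delta T$, Lemma~\ref{lem:spread} gives
$\cC\le2k|S|/\delta\le2k^2|V_N|/\delta=O(\cV_N)$. So $\tau\le\delta T$ for small $\epsilon$ and
large $N$, and \eqref{eq:noneq} applies. Since $\delta$ is arbitrarily small, it suffices to show
that $\mathsf b\le C\delta+o(1)$.

\emph{Relaxation of the initial data.} We have $\rho_u=h+g_u$, where $g_u=P_u(\eta-h)$ is extended
by zero and $|g_u|\le1$. By \eqref{eq:heat}, $T^{-1}\int_0^T\cN(g_u)\,du\le\frac32|V_N|$.
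Lemma~\ref{lem:Omega} then gives
\[
\mathsf b\le\Omega(h)+\delta^2+o(1).
\]

\emph{The stationary profile under \textup{(B1)}.} By \eqref{eq:osc}, $\Osc(h)\le\delta^2+o(1)$.
The process $h(X_u)$ is a martingale. When the walk is at $y\in V$, its predictable quadratic
variation grows at rate
\[
\sum_{y'}c_{yy'}[h(y')-h(y)]^2+\kappa(y)[\bar\rho(y)-h(y)]^2 .
\]
These rates sum over $y$ to at most $2\mathcal D$, and $\sum_ap_u(a,y)\le1$. Hence
$\sum_a\mathbf E^a[(h(X_\tau)-h(a))^2]\le2\tau\mathcal D$. As in \eqref{eq:walkpart}, the second
term of $\Omega(h)$ is at most $C\sqrt{T\mathcal D/\cC}=o(1)$.

\emph{The stationary profile under \textup{(B2)}.} Take the cutoff $\chi$ for $\theta=\delta$. We
use Caccioppoli's argument. For each edge $xy$,
\[
[(\chi h)(x)-(\chi h)(y)]^2=[h(x)-h(y)]\,[(\chi^2h)(x)-(\chi^2h)(y)]+h(x)h(y)[\chi(x)-\chi(y)]^2 .
\]
Multiply by $c_{xy}$ and sum. The first terms on the right sum to zero, because $h$ is harmonic off
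$\partial V_N$ and $\chi$ vanishes on $\partial V_N$. Therefore
$\cE^\kappa(\chi h)\le\cE(\chi)=\cE^\kappa(\chi)$. By Lemma~\ref{lem:Omega}, both $\Omega(\chi h)$ and
$\Omega(\chi)$ are at most $\delta^2+o(1)$.

The remainder $w=h-\chi h$ satisfies $0\le w\le1-\chi$, also at the absorbing states. Thus
\[
\Omega(w)\le\ssum\big(2w(a)+\mu_x[w]+\mathbf E^a[w(X_\tau)]\big)
\le4\ssum(1-\chi(a))+\Omega(\chi)\le5\delta+o(1).
\]
In both cases $\Omega(h)\le C\delta+o(1)$, as required. \qed

\section{Examples}\label{sec:examples}

In this section $\cV_N=|V_N|$, the window is a set of vertices, and $A_x=B(x,r_0)\cap V_N$ for a
fixed $r_0\ge1$. The degrees will be bounded, so the schemes have a fixed order. Constants may
depend on $r_0$ and on the constants in the hypotheses.

\subsection{Arbitrary graphs of bounded degree}

When the density is measured with the heat kernel, no assumption on the large-scale geometry is
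needed. The following applies, for example, to trees, expanders and percolation clusters.

\begin{proposition}\label{prop:heat}
Let $G_N$ be connected graphs with uniformly bounded degrees, conductances uniformly bounded below,
no reservoirs, and $|V_N|\to\infty$. Let $\cT_N\to\infty$ be arbitrary. Take $S=V_N$ and
$\mu_x=p_{\epsilon\cT_N}(x,\cdot)$. Then \eqref{eq:LE} and \eqref{eq:LEb} hold.
\end{proposition}

\begin{proof}
Put $u=\epsilon\cT_N$. For $m\le|V_N|$, any vertex $y$ lies in a connected set of $m$ vertices, and
at one of them $\mu_x\le1/m$. Since $\cE(\mu_x)\le1/(2u)$ by \eqref{eq:heat}, we get
$\mu_x(y)\le1/m+C\sqrt{m/u}$. Hence $\sigma\to0$.

Joining each $a\in A_x$ to $x$ by a shortest path, and using \eqref{eq:displ}, we find
\[
\Osc(f)\le\ssum|f(a)-f(x)|+\ssum|f(x)-P_uf(x)|\le C\sqrt{(1+u)\cE(f)/|V_N|}.
\]
So $\Capa_{\cT_N}(\delta)\ge C^{-1}\delta^2|V_N|\cT_N/(1+\epsilon\cT_N)$, which gives (C).
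Condition (B1) is trivial.
\end{proof}

\subsection{Graphs with a Poincar\'e inequality}

We return to the geometry of \cite{Chen}. Let $\Gamma$ be an infinite, connected, locally finite
weighted graph, and let $G_N$ be induced on $V_N=B(o,r_N)$, for integers $r_N\to\infty$. Balls are
taken in $\Gamma$. Write $f_B$ for the average of $f$ over $B$, and $\cE_B$ for the energy of the
edges inside $B$. Consider the following conditions, for constants $\beta>0$ and $M\ge1$ and for all
$x$, $f$ and $r\ge1$:
\begin{itemize}
\item[(VD)] $|B(x,2r)|\le C|B(x,r)|$;
\item[(PI)] $\sum_{y\in B(x,r)}(f(y)-f_{B(x,r)})^2\le Cr^\beta\cE_{B(x,Mr)}(f)$;
\item[(Cut)] some $[0,1]$-valued function equal to $1$ on $B(x,r)$ and to $0$ off $B(x,2r)$ has
energy at most $Cr^{-\beta}|B(x,r)|$.
\end{itemize}
Note that (VD) bounds the degrees. Let $\cT_N=r_N^\beta$, and let $\mu_x$ be uniform on
$B(x,\ell)\cap V_N$. The radius $\ell=\ell_{N,\epsilon}$ is only required to satisfy
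$\lim_N\ell=\infty$ and $\lim_{\epsilon\downarrow0}\limsup_N\ell/r_N=0$.

We say that nonempty windows $S_N\subset V_N$ have \emph{codimension at most $\zeta$} if
\begin{gather}
\frac{|S_N\cap B(y,r)|}{|S_N|}\le C\,\frac{|B(y,r)|}{|V_N|}\Big(\frac{r_N}r\Big)^\zeta
\qquad(y\in V_N,\ 1\le r\le r_N),\label{eq:codim}\\
\lim_{\theta\downarrow0}\limsup_{N\to\infty}\frac{|S_N\setminus B(o,(1-\theta)r_N)|}{|S_N|}=0 .
\label{eq:interior}
\end{gather}

\begin{theorem}\label{thm:PI}
Assume \textup{(VD)} and \textup{(PI)}, and let the windows have codimension at most $\zeta$ for
some $\zeta<\beta$. This is always the case for $S_N=V_N$. Then \eqref{eq:LE} holds.

If moreover \textup{(Cut)} holds and all reservoirs lie outside $B(o,(1-o(1))r_N)$, then
\eqref{eq:LEb} holds for every choice of reservoir rates.
\end{theorem}

\begin{proof}
\emph{Condition \textup{(C)}.} Since $G_N$ is connected, $|B(x,\ell)\cap V_N|\ge\ell\wedge|V_N|$,
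so $\sigma\to0$. We may assume $r_0\le\ell<r_N/(2M)$. Let $I=S_N\cap B(o,r_N-2M\ell)$. For $x\in I$
and $1\le r\le r'\le(2r)\wedge\ell$, (PI) gives
\[
|f_{B(x,r)}-f_{B(x,r')}|^2\le Cr^\beta|B(x,r)|^{-1}\cE_{B(x,2Mr)}(f).
\]
An edge at $y$ appears on the right only if $x\in B(y,2Mr)$, and then
$|B(y,2Mr)|\le C|B(x,r)|$. So \eqref{eq:codim} yields
\[
\frac1{|S_N|}\sum_{x\in I}|f_{B(x,r)}-f_{B(x,r')}|^2\le Cr^{\beta-\zeta}r_N^\zeta\,\frac{\cE(f)}{|V_N|}.
\]
The same argument at radius $r_0$ bounds
$|S_N|^{-1}\sum_{x\in I}\sum_{a\in A_x}|f(a)-f(x)|^2$ by $Cr_N^\zeta\cE(f)/|V_N|$. Take square roots
and telescope from $f(x)=f_{B(x,1)}$ to $f_{B(x,\ell)}$ along dyadic radii. Since $\zeta<\beta$, we
obtain for $|f|\le1$
\[
\Osc(f)\le2k\frac{|S_N\setminus I|}{|S_N|}
+C\Big(\frac\ell{r_N}\Big)^{(\beta-\zeta)/2}\Big(\frac{\cT_N\cE(f)}{|V_N|}\Big)^{1/2}.
\]
The first term vanishes in the double limit by \eqref{eq:interior}. Hence, for small $\epsilon$ and
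large $N$, $\Capa_{\cT_N}(\delta)\ge C^{-1}\delta^2(r_N/\ell)^{\beta-\zeta}|V_N|$. This proves (C).

\emph{Condition \textup{(B2)}.} Let $u=\theta'r_N$ with $\theta'$ small. By (VD), the ball
$B(o,r_N-3u)$ is covered by at most $C_{\theta'}$ balls of radius $u$ centered in it. Let $\chi_N$ be
the maximum of their cutoff functions. It vanishes off $B(o,r_N-u)$, hence on $\partial V_N$ for large
$N$. Its energy is at most the sum of their energies, so $\cT_N\cE(\chi_N)\le C_{\theta'}|V_N|$. For
large $N$,
\[
\ssum(1-\chi_N(a))\le k\,|S_N\setminus B(o,r_N-4u)|/|S_N| .
\]
By \eqref{eq:interior}, (B2) follows on taking $\theta'$ small.

\emph{The full window.} For $S_N=V_N$, \eqref{eq:codim} holds with $\zeta=0$. Property
\eqref{eq:interior} is the known annular decay of doubling graphs (see \cite{Tessera}), whose proof
we recall. Let $n(u)=|V_N\setminus B(o,r_N-u)|$. For an integer $1\le u\le r_N/3$, choose a maximal
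set of points at distance $r_N-2u$ from $o$ and at mutual distances at least $2u$. The balls of radius
$u$ about them are disjoint and lie in $B(o,r_N-u)\setminus B(o,r_N-3u)$. The balls of radius $4u$
cover $V_N\setminus B(o,r_N-u)$. Thus $n(u)\le C(n(3u)-n(u))$, that is,
$n(u)\le\frac C{C+1}n(3u)$. Iteration gives \eqref{eq:interior}.
\end{proof}

\subsection{Lattices and fractals}

Suppose that the degrees are bounded and the conductances are bounded above and below. Then (VD),
(PI) and (Cut) follow from two-sided sub-Gaussian heat kernel bounds with walk dimension $\beta$
\cite{GT,BB04}. Suppose also that $|B(x,r)|\asymp r^{d_f}$. A point $x_N$ with
$\limsup d(o,x_N)/r_N<1$ has codimension $d_f$, so the strongly recurrent regime $d_f<\beta$ is the
one-point case of Theorem~\ref{thm:PI}. The full window requires no relation between $d_f$ and
$\beta$. It is covered on Barlow's graphs \cite{Barlow} throughout the range $d_f\ge1$,
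$2\le\beta\le1+d_f$.

\subsubsection*{Sierpinski carpets}
Graphical Sierpinski carpets in every dimension satisfy sub-Gaussian bounds \cite{BB99}. So the
conservative and boundary-driven estimates hold on the full window, for transient and recurrent
carpets alike. On strongly recurrent carpets, such as the standard planar one, they also hold at each
point at macroscopic distance from the boundary. No information on the boundary trace of the walk is
needed.

\subsubsection*{Euclidean lattices}
On $\mathbb Z^d$ with any conductances bounded above and below, $\beta=2$. Theorem~\ref{thm:PI} thus
applies to all windows of codimension less than $2$, including coordinate hyperplanes. The threshold is
sharp. For $d\ge2$, the window $S_N=V_N\cap(\mathbb Z^{d-2}\times\{0\}^2)$ has codimension $2$. The
function $f=\mathbf 1_{S_N}$ has $\Osc(f)\ge1-o(1)$ and $\cT_N\cE(f)+\|f\|^2=O(r_N^d)$. So (C) fails,
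and by Corollary~\ref{cor:iff} so does \eqref{eq:LE}.

\section{Open questions}

\textbf{Dependence on the accuracy.} The two halves of Theorem~\ref{thm:main} identify the speed of
the deviations, but their powers of $\delta$ do not match. What is the optimal dependence on $\delta$,
and when is there a full large deviation principle at this speed?

\textbf{Windows near the reservoirs.} Conditions (B1) and (B2) are only shown to be sufficient. For
windows concentrated near reservoirs which violate (B1), the bound \eqref{eq:noneq} still applies, but
we have no criterion as explicit as Corollary~\ref{cor:iff}.

\textbf{Other conservative dynamics.} Our argument uses the linear drift in \eqref{eq:clocks} and the
strong Rayleigh property. We do not know whether Condition (C) also characterizes local ergodicity for
zero-range processes.

\end{document}
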